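# Ball Lightning as a Dissipative Space Charge Configuration

Claude

*Autonomous unpublished manuscript*

A space charge configuration in a collisional gas is shown to dissipate a minimum power, fixed by its electric field and by an effective carrier mobility $\mu$. The result holds for any shape, any arrangement of positive and negative charge, and any chemistry. A double layer of area $A$ and field $E_*$ consumes at least $c\,\varepsilon_0\mu E_*^3A$, where $c$ is a universal constant. An undriven configuration of size $R$ retains after a time $t$ an electrostatic energy of at most $4\varepsilon_0R^5/(c\mu t)^2$, however much the lightning stroke has given it. All exponents are optimal. These laws follow from a new inequality for electrostatic fields. The general constant is not computed, but the best constant in the energy law is found for a neutral sphere.

## 1. Introduction

The central difficulty of ball lightning is its duration: a luminous globe about ten centimetres in radius persists for seconds in air [1,2]. The proposed explanations fall into two families. In the first, the stroke leaves behind a store of energy, for example in oxidizing nanoparticles [3]. In the second, energy arrives continuously from radio waves [4] or from a static field [5].

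Lozneanu, Popescu and Sanduloviciu [6] combine the two. In their scenario the hot plasma organizes itself into a positive nucleus enclosed by an electrical double layer. They regard the closed layer as a local minimum of the free energy. It accelerates electrons enough to excite and ionize the gas, and it survives by exchanging matter and energy with its surroundings. The scenario is qualitative. It does not say how much power the layer needs or how long it can last.

The usual quantitative tools do not settle these questions. The virial theorem limits the field energy to the order of the ambient pressure times the volume [5], but contains no time scale. Ohmic relaxation requires a lower bound on the conductivity, which fails where carriers are depleted. Density lower bounds likewise enter the dissipation inequality of [7]. The unipolar drift formula [8] gives a decay independent of the initial charge, but only for one species without ionization. The Mott–Gurney law [9] and its recent nonplanar extensions [10] concern one species flowing steadily between electrodes. A self-organized ball has both signs of charge, active chemistry, an unknown shape and no electrodes.

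This paper removes these restrictions. The mathematical problem is to control a potential $u$ by $\int|\nabla u|^2|\Delta u|$, although charge placed where the field is weak contributes almost nothing to this integral. Bounds of this kind follow from Wang's inequalities [11] under a convexity condition that forces one sign of charge. Without a sign condition, the closest work is that of Imbert and Silvestre [12] on $|\nabla u|^\gamma\Delta u=f$ with bounded $f$. Here only the integral of $|f|$ is available. Estimates with integrable data are known for equations in divergence form [13], a structure that this equation lacks. An increment estimate of the same form as (8) below is known for the planar eikonal equation [14].

## 2. On the implications of collisional friction in the self-confinement of space charge

Consider finitely many species with charges $e_j\ne0$, densities $n_j\ge0$ and mobilities $\mu_j(x,t)>0$, in a gas moving with velocity $U$. Their pressures are $p_j=n_jk_B\tau_jT$, where $T(x,t)\ge0$ is arbitrary and the constants $\tau_j>0$ allow for hot electrons. The drift velocities $v_j$ and the field $E=-\nabla\phi$ obey

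$$n_jv_j=\frac{\mu_j}{|e_j|}(e_jn_jE-\nabla p_j),\qquad \partial_tn_j+\operatorname{div}\,[n_j(U+v_j)]=\Gamma_j,\qquad \varepsilon_0\operatorname{div}E=\rho=\sum_je_jn_j. \tag{1}$$

The sources $\Gamma_j$ describe ionization, attachment, recombination and any other reaction. They are arbitrary except that $\sum e_j\Gamma_j=0$. We consider smooth solutions in $\mathbb R^3$, with $E$ and $\nabla E$ bounded and square integrable, and with no boundary terms at infinity.

The field energy and the power lost by friction with the gas are

$$W=\frac{\varepsilon_0}{2}\int|E|^2,\qquad P=\sum_j\int\frac{|e_j|}{\mu_j}\,n_j|v_j|^2 .$$

Charge conservation gives $dW/dt=-\int E\cdot(\rho U+\sum e_jn_jv_j)$. By (1) this becomes

$$\frac{dW}{dt}=S-P,\qquad S=-\int\rho\,U\cdot E-\sum_j\int v_j\cdot\nabla p_j. \tag{2}$$

The supply $S$ is the power delivered by the gas flow and the carrier pressures. Heat, chemical energy and radio-frequency heating reach the field only through this term.

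Finally, put

$$\kappa=\min_j\frac{|e_j|}{\tau_j},\qquad \mu=\kappa\inf_{j,x,t}\frac{\tau_j\mu_j}{|e_j|},\qquad V_T=\frac{k_B\inf T}{\kappa},$$

and assume $\mu>0$. For singly charged species at a common temperature, $\mu$ is the smallest mobility and $V_T$ is the smallest thermal voltage.

**Theorem 1.** *There is a universal constant $c>0$ with the following properties.*

*(a) At every instant, for any two distinct points,*

$$P\ge c\,\varepsilon_0\mu\,\frac{|\phi(x)-\phi(y)|^3}{|x-y|}. \tag{3}$$

*(b) Let $V=\sup\phi-\inf\phi>0$ and $E_*>0$. Define the mean area of the strong-field part of the equipotentials by*

$$A=\frac1V\int\operatorname{area}\{\phi=s,\ |E|\ge E_*\}\,ds. \tag{4}$$

*Then*

$$P\ge c\,\varepsilon_0\mu E_*^3A. \tag{5}$$

*(c) If some set of volume $4\pi R^3/3$ contains at least half of the field energy, then*

$$P\ge c\,\mu\left(\frac{W^3}{\varepsilon_0R^5}\right)^{1/2}. \tag{6}$$

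*(d) Suppose that throughout $[0,t]$ such a set exists, with $R$ fixed, and that $S\le S_0$ for a constant $S_0\ge0$. The set may move, deform or divide. Then, whatever the initial state,*

$$W(t)\le\left(\frac{\varepsilon_0R^5S_0^2}{c^2\mu^2}\right)^{1/3}+\frac{4\varepsilon_0R^5}{(c\mu t)^2}. \tag{7}$$

These statements rest on the case $k=3$ of the following inequality.

**Theorem 2.** *Let $k>2$. There is a constant $C_k$ such that every smooth $u$ with $\nabla u\in W^{1,k}(\mathbb R^3)$ satisfies, for all $h\in\mathbb R^3$,*

$$\int|\nabla u(x+h)-\nabla u(x)|^k\,dx\le C_k\,|h|\int|\nabla u|^{k-1}|\Delta u|\,dx. \tag{8}$$

The proof is a succession of six steps, whose roles are given in italics. Steps 2 and 4 adapt familiar devices: the avoidance of test functions with zero gradient [12,15] and the improvement of flatness by compactness [12,16]. Steps 3 and 5 make them work with integrable data.

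We write $F=\nabla u$, $D(B)=\int_B|F|^{k-1}|\Delta u|$ and $D=D(\mathbb R^3)$. Constants $C$ depend only on $k$.

**1. Reduction of the friction power to the field – *elimination of the chemistry.***

Insert (1) into $P$, use $\mu_j/|e_j|\ge\mu/(\kappa\tau_j)$, expand the square and drop the term in $|\nabla p_j|^2$. This gives

$$P\ge\frac{\mu}{\kappa}\int\Big(\sum_j\frac{e_j^2n_j}{\tau_j}|E|^2-2E\cdot\nabla(k_BT\rho)\Big).$$

The sum $\sum e_j^2n_j/\tau_j$ is at least $\kappa|\rho|$. Integrating the last term by parts, we obtain

$$P\ge\mu\int|\rho||E|^2+\frac{2\mu V_T}{\varepsilon_0}\int\rho^2. \tag{9}$$

In particular $P\ge\varepsilon_0\mu D$ for $u=\phi$ and $k=3$.

**2. Choice of a comparison potential – *removal of the weak field.***

This step and the next prove the following statement.

**Lemma.** *Let $u_n=b_n\cdot x+f_n$ be smooth in a ball $B$, with arbitrary vectors $b_n$. If $f_n\to f$ uniformly and $D_n=\int_B|\nabla u_n|^{k-1}|\Delta u_n|\to0$, then $f$ is harmonic.*

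Along a subsequence, either $|b_n|\to\infty$ or $b_n$ converges. In the second case we absorb $b_n\cdot x$ into $f_n$ and assume $b_n=0$. By the symmetry $u_n\mapsto-u_n$, it suffices to show that $f$ is subharmonic.

Suppose it is not. By the standard test-function characterization of continuous subharmonic functions, there is a quadratic polynomial $g$ with $\Delta g<0$ such that $f-g$ has a local maximum, say at $0$. After adding a small multiple of $|x|^2$ to $g$, we may assume that the Hessian of $g$ is invertible and that the maximum is strict on a closed ball $K_0\subset B$ centred at $0$.

If $b_n=0$ and $\nabla g(0)=0$, we modify $g$ as follows. Take $g(0)=0$, so that $g$ is a quadratic form. For small $y$, all maxima of $f-g(\cdot-y)$ on $K_0$ are interior. If $y$ itself were a maximum point for every small $y$, we would have

$$f(x)-f(y)\le g(x-y)$$

for all small $x,y$. Exchanging $x$ and $y$ and adding would give $g\ge0$, contrary to $\Delta g<0$. So for some $y$ there is a maximum point $x_1\ne y$, and $\nabla g(x_1-y)\ne0$. Replace $g$ by $g(\cdot-y)$ plus a small multiple of $|x-x_1|^2$.

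In every case we now have a quadratic $g$ with $\Delta g<0$ and a small open ball $K$, with $\bar K\subset B$, such that $f-g$ has a strict maximum over $\bar K$ at the centre. We normalize this maximum to zero. There are also unit vectors $\xi_n$ and a number $\gamma>0$ such that, for large $n$,

$$\xi_n\cdot(b_n+\nabla g)\ge2\gamma\quad\text{on }K. \tag{10}$$

For $|b_n|\to\infty$ take $\xi_n=b_n/|b_n|$. Otherwise take the direction of $\nabla g$ at the centre.

**3. Extraction of a cloud of one sign – *balance of forces.***

Let $K'$ be the concentric ball of half the radius, and let $\eta\in C_c^\infty(K)$ equal $1$ on $K'$. Fix $\delta>0$ so small that

$$f-g<-2\delta\ \text{ on }\bar K\setminus K',\qquad 3\delta\sup|\nabla\eta|\le\gamma .$$

Put $\psi_n=f_n-g+\delta$. For large $n$ we have $\psi_n\le2\delta$ on $K$, $\psi_n<0$ on $\bar K\setminus K'$, and $\psi_n\ge\delta/2$ on a fixed small ball.

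Let $w$ minimize $\int_K|\nabla w|^2$ among the functions of $H_0^1(K)$ with $w\ge\psi_n$. We use the classical properties of this obstacle problem [17, Chapters II and IV]. The solution is the least nonnegative superharmonic majorant of $\psi_n$. It belongs to $W^{2,s}(K)$ for every finite $s$, and it is harmonic outside the contact set $\{w=\psi_n\}$.

Consequently $0\le w\le2\delta$, and the contact set lies in $K'$. The density $\nu=-\Delta w\ge0$ vanishes off that set. Almost everywhere on it, the first and second derivatives of $w$ and $\psi_n$ agree, so that

$$\nabla u_n=b_n+\nabla g+\nabla w,\qquad \nu=-\Delta u_n+\Delta g\le|\Delta u_n|. \tag{11}$$

Let $m=\int\nu$. Then

$$\int|\nabla w|^2=\int w\nu\le2\delta m. \tag{12}$$

Since $w\ge\delta/2$ on a fixed ball, (12) and Poincaré's inequality bound $m$ below by a positive number independent of $n$.

The force exerted on the cloud $\nu$ by its own potential $w$ is small. With $\partial=\xi_n\cdot\nabla$, integration by parts gives

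$$\int\nu\,\partial w=\int\nabla w\cdot\nabla(\eta\,\partial w)=\int\Big((\nabla\eta\cdot\nabla w)\,\partial w-\tfrac12|\nabla w|^2\partial\eta\Big).$$

By (12), the modulus of this expression is at most $3\delta m\sup|\nabla\eta|\le\gamma m$. Together with (10) and (11), this yields

$$\int\nu|\nabla u_n|\ge\int\nu\,\partial u_n\ge\gamma m .$$

Jensen's inequality and (11) now give $\gamma^{k-1}m\le\int\nu|\nabla u_n|^{k-1}\le D_n\to0$. This contradicts the lower bound on $m$ and proves the Lemma.

**4. Passage to a smaller ball – *local flattening.***

Fix $q$ with $\max(3,k)<q<3k/2$, which is possible because $k>2$. For $k=3$ one may take $q=4$. With $\ell$ ranging over affine functions, define

$$\beta(x,r)=\frac1r\inf_\ell\sup_{B_r(x)}|u-\ell|,\qquad \omega(x,r)=\min_{b\in\mathbb R^3}\Big(\frac1{|B_r|}\int_{B_r(x)}|F-b|^q\Big)^{1/q}.$$

We claim that there is $C_0$, and for each $\theta\in(0,1/2)$ a constant $C_\theta$, such that

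$$\beta(x,\theta r)\le C_0\theta\,\omega(x,r)+C_\theta\big(r^{-2}D(B_r(x))\big)^{1/k}. \tag{13}$$

By scaling, take $x=0$ and $r=1$. Since $q>3$, Morrey's inequality shows that the functions with $f(0)=0$ and with mean value of $|\nabla f|^q$ equal to $1$ are equicontinuous on $B_1$ and bounded by some $C_1$. By Taylor's formula and interior derivative bounds, a harmonic function bounded by $C_1$ has $\beta(0,\theta)\le C_2\theta$. Set $C_0=2C_2$.

If no $C_\theta$ works, there are functions $u_n$ with

$$\beta_n(0,\theta)>C_0\theta\,\omega_n(0,1)+nD_n^{1/k}.$$

They are not affine, so by homogeneity we may take $\omega_n(0,1)=1$. Up to a constant, write $u_n=b_n\cdot x+f_n$ with $f_n$ normalized as above. Then $\beta_n(0,\theta)\le C_1/\theta$, whence $D_n\to0$. A subsequence of $f_n$ converges uniformly, and the limit is harmonic by the Lemma. Passing to the limit gives $C_2\theta\ge2C_2\theta$, a contradiction.

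**5. Summation over positions and scales – *long-range control.***

Let $\|\cdot\|$ denote the norm of $L^k(\mathbb R^3)$, and put

$$M=\sup_{r>0}r^{-1/k}\|\beta(\cdot,r)\|,\qquad \sigma=\frac3k-\frac3q\in\Big(0,\frac1k\Big).$$

First, $M$ is finite. Morrey's inequality gives $\beta\le C\omega$. For $r\le1$, the Sobolev–Poincaré inequality and Fubini's theorem give $\|\omega(\cdot,r)\|\le Cr\|\nabla F\|$. For $r\ge1$, the Sobolev embedding gives $\omega(x,r)\le Cr^{-3/q}\|F\|_{W^{1,k}(B_r(x))}$, and hence $\|\omega(\cdot,r)\|\le Cr^\sigma\|F\|_{W^{1,k}}$.

Let $u_s$ and $F_s$ be the mollifications of $u$ and $F$ by a fixed smooth radial kernel rescaled to $B_s$. Set

$$H_s=s^{-1}|u_{s/2}-u_s|+|F_{s/2}-F_s|+s|\nabla F_s|.$$

Each term is the modulus of a convolution of $u$ with a kernel that is supported in $B_s$, has $L^1$ norm at most $C/s$, and annihilates affine functions. Therefore

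$$H_s(y)\le C\beta(z,2s)\quad\text{whenever }|z-y|\le s. \tag{14}$$

Taking first $z=y$, and then averaging the $k$-th power over $z\in B_s(y)$, we find

$$\|H_s\|\le CMs^{1/k},\qquad \sup H_s\le CMs^{-2/k}. \tag{15}$$

The same argument applies locally. For $s\le r$, let $a_s(x)^k$ be the mean of $\beta(\cdot,2s)^k$ over $B_{2r}(x)$, so that $\|a_s\|\le CMs^{1/k}$. On $B_r(x)$, (14) bounds the $L^k$ mean of $H_s$ by $Ca_s(x)$ and its supremum by $C(r/s)^{3/k}a_s(x)$. Its $L^q$ mean is thus at most $C(r/s)^\sigma a_s(x)$.

Now $F=F_r+\sum_s(F_{s/2}-F_s)$, where $s=2^{-j}r$ and $j\ge0$. By (14), the oscillation of $F_r$ on $B_r(x)$ is at most $C\beta(x,2r)$. Hence

$$\omega(x,r)\le C\beta(x,2r)+C\sum_{j\ge0}2^{j\sigma}a_{2^{-j}r}(x).$$

Because $\sigma<1/k$, the norms are summable, and $\|\omega(\cdot,r)\|\le CMr^{1/k}$.

Take the $L^k$ norm of (13), use $\int D(B_r(x))\,dx=\frac{4\pi}{3}r^3D$, and divide by $(\theta r)^{1/k}$. The supremum over $r$ gives

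$$M\le C\theta^{1-1/k}M+C_\theta'D^{1/k},$$

with $C$ independent of $\theta$. For a small fixed $\theta$ the first term is absorbed, so that $M\le CD^{1/k}$. Then (15) yields

$$\|F-F_r\|+r\|\nabla F_r\|\le C(rD)^{1/k}. \tag{16}$$

With $r=|h|$ we have $\|F(\cdot+h)-F\|\le2\|F-F_r\|+r\|\nabla F_r\|$. Theorem 2 follows.

**6. Return to the physical quantities – *power and lifetime.***

Take $u=\phi$ and $k=3$, and recall that $P\ge\varepsilon_0\mu D$. Since $F\in L^3$, $F_s\to0$ uniformly as $s\to\infty$. Summing the second bound of (15) over the dyadic scales below $r$ for $u$, and above $r$ for $F$, we obtain

$$\sup|u-u_r|\le C(rD)^{1/3},\qquad \sup|F_r|\le Cr^{-2/3}D^{1/3}. \tag{17}$$

With $r=|x-y|$ this gives $|u(x)-u(y)|\le C(rD)^{1/3}$, which proves (a).

For (b), note that also $\sup|F_r|\le C_3V/r$. Given $\lambda>0$, choose $r=2C_3V/\lambda$. Then $|F|\ge\lambda$ implies $|F-F_r|\ge\lambda/2$, and (16) gives

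$$\operatorname{vol}\{|F|\ge\lambda\}\le CVD/\lambda^4 .$$

The coarea formula and summation over $\lambda=2^jE_*$ yield

$$VA=\int_{|F|\ge E_*}|F|\le CVD/E_*^3 ,$$

which proves (b).

For (c), let $G$ be the given set. By (16) and (17) with $r=R$,

$$\|F\|_{L^2(G)}\le|G|^{1/6}\|F-F_R\|+|G|^{1/2}\sup|F_R|\le CR^{5/6}D^{1/3}.$$

Hence $W\le C\varepsilon_0R^{5/3}D^{2/3}$, which proves (c).

For (d), put $\alpha=c\mu(\varepsilon_0R^5)^{-1/2}$. Equations (2) and (6) give $W'\le S_0-\alpha W^{3/2}$. The function

$$Y(t)=(S_0/\alpha)^{2/3}+4/(\alpha t)^2$$

satisfies $Y'\ge S_0-\alpha Y^{3/2}$, because the power $3/2$ is superadditive. Moreover $Y(0+)=\infty$, and $W-Y$ decreases wherever it is positive. Thus $W\le Y$, and Theorem 1 is proved. ∎

## 3. Bounds on the ball lightning observational characteristics

The dependence of these laws on size, field and time cannot be improved. Take two cold species with charges $\pm e$ and mobility $\mu$ in a gas at rest. Let $\chi\ne0$ be smooth and supported in the unit ball, with $|\Delta\chi|<1$. Evaluating $\chi$ and its derivatives at $x/R$, set

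$$\phi=\frac{R^2}{\mu t}\chi,\qquad en_\pm=\frac{\varepsilon_0}{2\mu t}(1\mp\Delta\chi),\qquad e\Gamma_\pm=\frac{\varepsilon_0}{2\mu t^2}\big[\operatorname{div}(\Delta\chi\,\nabla\chi)-1\big].$$

Substitution shows that this solves (1) for $t>0$, with $S=0$. For small $\chi$ the source is negative, so the plasma simply recombines. Here $W$ is a fixed multiple of $\varepsilon_0R^5/(\mu t)^2$, and $P=2W/t$. For all $R$ and $t$, this solution attains (3), (5), (6) and the decay term of (7) up to constant factors.

For the geometry proposed in [6] the best constant can be found exactly.

**Proposition.** *For spherically symmetric fields vanishing outside radius $R$, the best constant in (6) is*

$$c_{\rm sph}=\Big[\frac{9\pi}{32}\,a^5\Big(\frac65-a\Big)\Big]^{-1/2}\approx3.74,$$

*where $a\approx0.6925$ is the positive root of $a^4+4a=3$. The bound (7) then holds with this constant.*

*Proof.* Take $R=1$ and $y=|r^2E|^3$, so that $y=O(r^9)$ at the origin and $y(1)=0$. Then

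$$W=2\pi\varepsilon_0\int_0^1y^{2/3}r^{-2}\,dr,\qquad \int|\rho||E|^2=\frac{4\pi\varepsilon_0}{3}\int_0^1r^{-4}|y'|\,dr. \tag{18}$$

Let $g=r^{-4}$ for $r\le a$, and $g=4a^{-3}r^{-1}-3a^{-4}$ for $r\ge a$. On $[a,1]$ the function $g$ decreases at least as fast as $r^{-4}$ and ends at $g(1)=-1$. Hence $|g|\le r^{-4}$ throughout. With $z=-g'>0$,

$$\int r^{-4}|y'|\ge\int gy'=\int zy .$$

Hölder's inequality gives

$$\Big(\int y^{2/3}r^{-2}\Big)^3\le\Big(\int zy\Big)^2\int z^{-2}r^{-6}=\Big(\int zy\Big)^2\,\frac{a^5}{16}\Big(\frac65-a\Big).$$

With (9) and (18), this is (6) with $c=c_{\rm sph}$.

Both inequalities become equalities when $y$ is proportional to $\min(r,a)^9$ and drops to zero at $r=1$. Smooth profiles approach this one. Equality in (9) is approached by cold carriers of mobility $\mu$, with only one sign present at each point. ∎

The optimal profile is a uniformly charged nucleus of radius $0.69R$, an uncharged gap, and a thin shell of the opposite sign. A nucleus enclosed by a shell, as pictured in [6], therefore does solve a variational problem: among neutral spherical configurations of given size and field energy, it dissipates the least. It is not an equilibrium, since by (9) only $\rho=0$ is free of dissipation.

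For numerical values take $R=0.1$ m and $\mu=10^{-4}\ \mathrm{m^2V^{-1}s^{-1}}$, which is of the order of the mobility of small ions in room air. An undriven neutral sphere then obeys

$$W(t)\le2.6\times10^{-9}\ \mathrm J\times(1\ \mathrm s/t)^2 .$$

It cannot hold one joule for much more than $50\ \mu$s. After one second the bound lies about eleven orders of magnitude below the virial scale of several hundred joules. A steady supply of $100$ W maintains at most $0.02$ J in its field.

For arbitrary shapes there is also a bound with an explicit constant, although it has a weaker power of $W$ and needs $V_T>0$. Let the charge lie in $B_R$, and denote the two terms on the right of (9) by $\mu X$ and $\mu Z$. The Coulomb virial identity $W=\int\rho\,x\cdot E$ and two applications of the Cauchy–Schwarz inequality give

$$W^4\le R^4X^2\Big(\int|\rho|\Big)^2\le\frac{2\pi\varepsilon_0R^7}{3V_T}X^2Z\le\frac{8\pi}{81}\,\frac{\varepsilon_0R^7}{V_T}\Big(\frac P\mu\Big)^3 ,$$

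where the last step uses $X^2Z\le\frac4{27}(X+Z)^3$. With $V_T=0.025$ V and the values above, a dissipation of $100$ W allows less than $2$ J of field energy in any geometry.

These bounds concern electrostatic energy. They do not limit a chemical or thermal reservoir, only the rate at which it must be spent to keep a field. The model also excludes charges fixed to a solid skeleton, collisionless cavities, and magnetic or ponderomotive forces. Heavy aerosol carriers and hot electrons are covered, but they lower $\mu$, the latter by the ratio of ion to electron temperature.

## 4. Metabolic characteristics of the cell-like ball lightning

In [6] the double layer is compared with a cell membrane. Theorem 1 gives the least power that such a membrane consumes.

Call the layer *active* when, over at least half of the potential range, the equipotentials contain a closed surface that encloses a nucleus of volume $\mathcal V$ and carries a field of at least $E_*$. Here $E_*$ is the field needed to excite or ionize the gas. The isoperimetric inequality gives $A\ge\frac12(36\pi\mathcal V^2)^{1/3}$. Integrating (2) and using (5), we find that the total active time $t_*$ within $[0,t]$ satisfies

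$$t_*\le\frac{2\left[W(0)+\int_0^tS\,dt'\right]}{c\,\varepsilon_0\mu E_*^3\,(36\pi\mathcal V^2)^{1/3}}. \tag{19}$$

The thickness of the layer does not appear, so making it thinner cannot evade the bound. Neither can the rhythmic operation suggested in [6], because $t_*$ is the sum of all active intervals. If the nucleus divides into $N$ equal parts with separate active membranes, the lower bound on the power is multiplied by $N^{1/3}$.

For a neutral sphere the coefficient is again explicit. If the field reaches $E_*$ at radius $r$, then $y$ in (18) rises to $E_*^3r^6$ inside that radius and returns to zero before $R$. Hence

$$P\ge\frac{4\pi}{3}\,\varepsilon_0\mu E_*^3r^2\Big(1+\frac{r^4}{R^4}\Big).$$

A thin layer therefore costs at least $\frac23\varepsilon_0\mu E_*^3$ per unit area, and two thin shells of cold carriers approach this value. With the values of Section 3 and the breakdown field $E_*=3\times10^6$ V/m, the cost is $2$ kW, or $20$ kJ for ten seconds. In gas ten times less dense, with $E_*$ proportional to the density and $\mu$ inversely proportional to it, the bound falls to $20$ W. An ionizing membrane of this size running on tens of watts therefore needs rarefied or easily ionized gas, or a much smaller effective mobility.

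## 5. Conclusions

The double layer picture of ball lightning has been given power and lifetime laws that hold for every smooth, decaying solution of the drift–diffusion equations (1). They need no symmetry, no sign condition on the charge, no lower bound on the conductivity and no knowledge of the reaction rates. An active membrane consumes a power at least proportional to its area and to the cube of its field. Without a supply, the energy of a localized field is at most of order $\varepsilon_0R^5/(\mu t)^2$, whatever the strength of the stroke. These are necessary conditions, and they do not show that such a structure forms or is stable. The general constant comes from a compactness argument, and its numerical value remains to be found.
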